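# The exact dimension drop for instantons on suspended quantum spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dąbrowski, Landi and Masuda constructed an instanton projection $e$ on a quantum 4-sphere. They found that the chain $\mathrm{ch}_1(e)$ is nonzero and read this as a sign of a dimension drop. We prove the drop and determine it exactly, for a multiparameter family containing their sphere and spheres of every even dimension. We compute the algebraic $K_0$ of these spheres and give a formula for the charge of every idempotent. For the original sphere with $0<|q|<1$, and for its higher analogues, we also compute Hochschild and periodic cyclic homology and classify all finitely generated projective modules over the $C^*$-algebra.

## 1. Introduction

### The spheres

Fix $n\ge1$, $q_1=1$, and $q_2,\dots,q_n\in\mathbb C$ with $0<|q_j|\le1$. Put
$$t_j=|q_j|^2,\qquad J=\{j:t_j=1\},\qquad s=|J|\in\{1,\dots,n\}.$$
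Let $M$ be the unital $*$-algebra with generators $x_j$ and $y_j=x_j^*$, and relations
$$x_ix_j=\bar q_jx_jx_i,\quad y_ix_j=q_jx_jy_i\quad(i<j),\qquad y_jx_j-x_jy_j=(1-t_j)D_{j-1},\tag{1}$$
where $D_j=\sum_{i\le j}x_iy_i$. The element $D=D_n$ is central. With $z$ central and selfadjoint, the $2n$-sphere and its equator are
$$A=M[z]/(D+z^2-1),\qquad E=M/(D-1).$$
Their universal $C^*$-algebras are denoted $\overline A$ and $\overline E$.

Let $N=\begin{pmatrix}0&1\\0&0\end{pmatrix}$, $\gamma=\mathrm{diag}(1,-1)$ and $L_j=\mathrm{diag}(1,-\bar q_j)$. Put
$$\Gamma=\gamma^{\otimes n},\qquad C_j=1^{\otimes(j-1)}\otimes N\otimes L_{j+1}\otimes\dots\otimes L_n,$$
$$F=z\Gamma+\sum_j(x_jC_j+y_jC_j^*),\qquad e=\tfrac12(1+F)\in\mathrm{Mat}_{2^n}(A).$$
For $n=2$, real $q_2=q$, $x_1=\beta$ and $x_2=\alpha$, these are exactly the sphere and the projection of [DLM], in the basis order $11,22,12,21$.

For an idempotent matrix $p$ over $A$ we use the normalized Hochschild chains
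$$\mathrm{ch}_m(p)=\mathrm{tr}\big((p-\tfrac12)\otimes p^{\otimes2m}\big).$$

### Previous results

- For $n=2$, [DLM] computes the chains $\mathrm{ch}_1(e)$ and $\mathrm{ch}_2(e)$. Dąbrowski and Landi [DL] allow complex $q$ and show that $\mathrm{ch}_1(e)=0$ exactly when $|q|=1$. Related examples appear in [BG].
- For $n=2$, Dąbrowski, Hadfield, Hajac, Matthes and Wagner [DHHMW] show that $K_0(\overline A)=\mathbb Z^2$ and compute index pairings for instantons of all charges. So the nontriviality of $e$ is known.
- The case $s=n$ consists of $\theta$-spheres. There $\mathrm{ch}_m(e)=0$ for $m<n$, and $\mathrm{ch}_n(e)$ is a volume form [CL, CDV, AB]. Peterka [P] classifies projective $\overline A$-modules for $n=2$, $|q|=1$.
- The Hochschild dimension drop is known for quantum groups [MNW, FT]. Hawkins and Landi [HL] construct generators and pairings in topological K-theory for quantum Euclidean spheres. Their odd spheres are among our equators, but their even spheres are different from ours. Sheu [Sh] classifies projections over those odd spheres.

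### New results

**Theorem A.** For all parameters the following hold.

1. $A$ is a Noetherian domain of global dimension $2n$, and its algebraic $K_0$ is $\mathbb Z[1]\oplus\mathbb Z[e]$. Define the rank $r(p)$ and charge $k(p)$ by
$$[p]=r(p)[1]+k(p)\big([e]-2^{n-1}[1]\big).$$
2. $HH_m(A)=0$ for $m>2s$. The chains $\mathrm{ch}_m(e)$ vanish for $m<s$, and $\mathrm{ch}_s(e)$ is a Hochschild cycle with nonzero class. Thus the top degree of Hochschild homology is exactly $2s$.
3. There is an explicit cyclic $2s$-cocycle $\varphi$ with $\varphi(\mathrm{ch}_s(p))=k(p)$ for every idempotent $p$. If $\mathrm{ch}_s(p)$ is a Hochschild boundary, then $p$ is stably free. The Chern character $K_0(A)\to HC_{2m}(A)$ is injective for $m\ge s$ and factors through the rank for $m<s$.

Give $x_j,y_j,z$ the *weights* $\varepsilon_j,-\varepsilon_j,0\in\mathbb Z^n$, where the $\varepsilon_j$ are the standard basis vectors. Call a weight *axial* if it lies in some $\mathbb Z\varepsilon_j$.

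**Theorem B.** Let $s=1$. The weight space $HH_m(A)_\mu$ is a free $\mathbb C[z]$-module of rank $\binom2m$ if $\mu$ is axial, and is zero otherwise. Moreover
$$HH_2(A)_0=\mathbb C[z]\cdot[\mathrm{ch}_1(e)].$$
For $m\ge1$ we have $HC_{2m+1}(A)=0$, and the Chern character $K_0(A)\otimes\mathbb C\to HC_{2m}(A)$ is bijective. In particular $HP_0(A)=\mathbb C^2$ and $HP_1(A)=0$.

**Theorem C.** Let $s=1$. Nonzero finitely generated projective $\overline A$-modules are classified by pairs $(r,k)\in\mathbb Z_{\ge1}\times\mathbb Z$, and every pair occurs. These invariants are additive and extend the rank and charge of Theorem A. Hence cancellation holds and $K_0(A)\cong K_0(\overline A)$. The instanton module over $\overline A$ is the sum of a free module and a nonfree module of rank one.

The sphere of [DLM] with $0<|q|<1$ has $s=1$. Its global dimension is 4, but its Hochschild homology stops in degree 2. The inequality $\mathrm{ch}_1\ne0$, found in [DLM] for one matrix, holds modulo boundaries for every idempotent that is not stably free.

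To my knowledge Theorem A is new for $s<n$, and Theorems B and C are new for $n\ge2$. In each case this includes the original 4-sphere.

The matrix $F$ and the use of trace-class representations are modelled on [HL] and [MNW]. Section 4 adapts the classical stratification of a split quadric. Section 7 uses the quantum double suspension of [HS] and clutching as in [DHHMW, P].

## 2. Preliminaries

We write $R[y;\sigma,\delta]$ for the Ore extension with $ya=\sigma(a)y+\delta(a)$.

**Lemma 1.** $M$ is a Noetherian domain with a basis of ordered monomials. The element $D_i$ commutes with $x_j,y_j$ for $j\le i$, and $D_ix_j=t_jx_jD_i$ for $j>i$. Also $e=e^*=e^2$.

*Proof.* Let $M_j$ be the algebra defined using the first $j$ indices, and assume $D_{j-1}$ is central in $M_{j-1}$. The substitution $\sigma(x_i)=\bar q_jx_i$, $\sigma(y_i)=q_jy_i$ is an automorphism of $M_{j-1}$, and it multiplies each $D_i$ by $t_j$. By (1),
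$$M_j=M_{j-1}[x_j;\sigma^{-1}][y_j;\sigma,\delta],$$
where $\sigma(x_j)=x_j$, $\delta(M_{j-1})=0$ and $\delta(x_j)=(1-t_j)D_{j-1}$. Centrality of $D_{j-1}$ makes $\delta$ well defined. The element
$$D_j=x_jy_j+D_{j-1}=y_jx_j+t_jD_{j-1}\tag{2}$$
commutes with $M_{j-1}$. Comparing its two expressions shows that it commutes with $x_j$ and $y_j$. The assertions about $M$ follow by induction.

We have $C_j^2=0$ and $\Gamma C_j=-C_j\Gamma$. Since $NL_j=-\bar q_jL_jN$ and $NL_j^*=-q_jL_j^*N$, we also have
$$C_jC_i=-\bar q_jC_iC_j,\qquad C_jC_i^*=-q_jC_i^*C_j\qquad(i<j).\tag{3}$$
By (1), (3) and their adjoints, the cross terms in $F^2$ cancel. So $F^2=z^2+Z_n$, where $Z_n=\sum_j(x_jy_jC_jC_j^*+y_jx_jC_j^*C_j)$. Now
$$Z_n=Z_{n-1}\otimes\mathrm{diag}(1,t_n)+1\otimes\mathrm{diag}(x_ny_n,y_nx_n).$$
By (2) and induction, $Z_n=D_n$. Hence $F^2=1$. ∎

## 3. A Chern–Weil formula in degree $2s$

**Lemma 2.** A word of odd length in $\Gamma,C_j,C_j^*$ with nonzero trace contains $\Gamma$. It also contains both $C_j$ and $C_j^*$ for every $j\in J$.

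*Proof.* The trace is a product over the $n$ tensor slots. Slot $j$ contains one $N$ for each $C_j$, one $N^*$ for each $C_j^*$, and otherwise diagonal matrices. So $C_j$ and $C_j^*$ occur equally often, and $\Gamma$ occurs an odd number of times. If $j\in J$ and $C_j$ is absent, slot $j$ equals $\gamma(L_jL_j^*)^a=\gamma$ for some $a$. This has trace zero. ∎

In the normalized complex, $\mathrm{ch}_m(e)=2^{-2m-1}\mathrm{tr}(F^{\otimes(2m+1)})$. Lemma 2 gives $\mathrm{ch}_m(e)=0$ for $m<s$. Since $b\,\mathrm{ch}_s(e)$ is a multiple of $B\,\mathrm{ch}_{s-1}(e)$, the chain $\mathrm{ch}_s(e)$ is a Hochschild cycle.

### A family of representations

For each $j$ choose an algebra $\mathcal T_j$, an ideal $\mathcal I_j$ and a trace on $\mathcal I_j$ as follows.

- For $j=1$, take $\mathcal T_1=\mathcal I_1=\mathbb C$ and $W_1=1$.
- For $j\in J\setminus\{1\}$, let $\mathcal T_j=\mathcal I_j$ be the noncommutative torus generated by unitaries with $Q_jW_j=\bar q_jW_jQ_j$. Use its canonical normalized trace.
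- For $j\notin J$, take $B(\ell^2(\mathbb N))$, the trace-class ideal and the operator trace. Put $Q_j\psi_a=\bar q_j^{\,a}\psi_a$ and $W_j\psi_a=(1-t_j^{a+1})^{1/2}\psi_{a+1}$ for $a\ge0$.

For all $j\ge2$, the element $Q_j$ is normal, $Q_jW_j=\bar q_jW_jQ_j$ and $Q_j^*W_j=q_jW_jQ_j^*$. For $j\notin J$ we also have
$$W_jW_j^*=1-Q_j^*Q_j,\qquad W_j^*W_j=1-t_jQ_j^*Q_j.$$

Let $\mathcal I\subset\mathcal T$ be the algebraic tensor products, and let $\tau$ be the product trace. It vanishes on $[\mathcal I,\mathcal T]$. Put
$$U_j=1^{\otimes(j-1)}\otimes W_j\otimes Q_{j+1}\otimes\dots\otimes Q_n,$$
and note that $U_1\in\mathcal I$. On $Y=\{\zeta\in\mathbb C^J:\zeta_1\neq0\}$ define
$$\rho_j=\Big(\sum_{i\in J,\ i\le j}|\zeta_i|^2\Big)^{1/2},\qquad \pi(x_j)=\begin{cases}\zeta_jU_j&j\in J,\\ \rho_jU_j&j\notin J.\end{cases}$$
By induction, $\pi(D_j)=\rho_j^2\prod_{l>j}Q_l^*Q_l$, and the relations (1) follow. So $\pi:M\to C^\infty(Y)\otimes\mathcal T$ is a $*$-homomorphism with $\pi(D)=|\zeta|^2$.

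Let $\Sigma=\{z^2+|\zeta|^2=1\}\subset\mathbb R\times\mathbb C^J$ be the standard oriented $2s$-sphere, and let $\Sigma'$ be its subset $\zeta_1\ne0$. The same formulas define $\pi:A\to C^\infty(\Sigma')\otimes\mathcal T$.

### The cocycle

For chains over $M$ or $A$, consider
$$T(a_0\otimes\dots\otimes a_m)=\tau\big(\pi(a_0)\,d\pi(a_1)\cdots d\pi(a_m)\big).\tag{4}$$
This is defined when $m=2s$. To see this, take the $a_i$ to be words in the generators. If $x_1$ or $y_1$ occurs, the operator coefficient lies in $\mathcal I$. Otherwise all the scalar functions are invariant under rotation of $\zeta_1$. Their differentials then annihilate a nowhere vanishing vector field, so the form of top degree is zero.

Formula (4) is also defined for every $m$ on chains of weight $\mu$ with $\mu_1\ne0$, since $x_1$ or $y_1$ must then occur.

In both cases $T$ vanishes on Hochschild boundaries. Indeed, by the Leibniz rule, $Tb(a_0\otimes\dots\otimes a_{m+1})$ is, up to sign, the trace of the commutator of $\pi(a_0)d\pi(a_1)\cdots d\pi(a_m)$ with $\pi(a_{m+1})$. One of these two factors has coefficients in $\mathcal I$.

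The scalar functions that occur are Lipschitz on $\Sigma$. So we can define a Hochschild $2s$-cocycle on $A$ by
$$\varphi=\frac1{s!}\Big(\frac i{2\pi}\Big)^s\int_{\Sigma'}T.$$
For Lipschitz functions, smoothing and Stokes' theorem give $\int_\Sigma dg_1\cdots dg_{2s}=0$. Hence $\varphi(1,a_1,\dots,a_{2s})=0$. The identity $b\varphi(1,a_0,\dots,a_{2s})=0$ then says that $\varphi$ is cyclic.

**Proposition 3.** We have $T(\mathrm{ch}_s(e))=2^{-2s-1}(2s)!\,(-2i)^s\,\mathrm{vol}_\Sigma$ and $\varphi(\mathrm{ch}_s(e))=1$.

*Proof.* Put $X_j=U_j\otimes C_j$. By Lemma 2, only the orderings of the $2s+1$ letters $\Gamma,X_j,X_j^*$ $(j\in J)$ contribute. By (3), letters with different indices anticommute, and $\Gamma$ anticommutes with all the other letters.

We claim that
$$(\tau\otimes\mathrm{tr})\Big(\Gamma\prod_{j\in J}X_jX_j^*\Big)=1.\tag{5}$$
A slot $l\in J$ contributes $\mathrm{tr}(\gamma NN^*)=1$. For $l\notin J$, put $a=\#\{j\in J:j<l\}\ge1$. This slot contributes
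$$\mathrm{Tr}\big((Q_l^*Q_l)^a\big)\,\mathrm{tr}\big(\gamma(L_lL_l^*)^a\big)=\frac{1-t_l^a}{1-t_l^a}=1.$$
This proves (5).

Replacing $X_jX_j^*$ by $X_j^*X_j$ changes the sign, because $\mathrm{tr}(\gamma N^*N)=-1$. So the trace of each ordering is its sign. List the functions $z,\zeta_j,\bar\zeta_j$ as $g_0,\dots,g_{2s}$, in the order used in (5). Then
$$T\big(\mathrm{tr}\,F^{\otimes(2s+1)}\big)=\sum_\sigma\mathrm{sgn}(\sigma)\,g_{\sigma(0)}\,dg_{\sigma(1)}\cdots dg_{\sigma(2s)}=(2s)!\,(-2i)^s\,\mathrm{vol}_\Sigma.$$
Finally, $\Sigma$ has volume $2^{2s+1}\pi^ss!/(2s)!$. ∎

In particular, the Hochschild class of $\mathrm{ch}_s(e)$ is nonzero.

## 4. Global dimension and algebraic $K_0$

We use the following standard facts [MR, Chapters 7 and 12]. Let $R$ be Noetherian of finite global dimension $g$, and let $\sigma$ be an automorphism.

- The rings $R[y;\sigma,\delta]$ and $R[y^{\pm1};\sigma]$ are Noetherian of global dimension at most $g+1$. The global dimension of $R[y;\sigma]$ equals $g+1$.
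- The group $K_0(R)$ maps onto $K_0$ of each of these rings.

We also use the change of rings formula $\mathrm{pd}_AX=1+\mathrm{pd}_{A/xA}X$. It holds when $x$ is a normal non-zero-divisor and $X$ is a nonzero $A/xA$-module of finite projective dimension.

We argue by induction on $n$. For $n=0$ take $A=\mathbb C[z]/(z^2-1)$ and $e=(1+z)/2$. The global dimension is $0$, and $[1],[e]$ generate $K_0$.

Let $n\ge1$. Denote by $A',e'$ the algebra and projection formed from the indices $2,\dots,n$ alone. Since $A=M\oplus Mz$, the ring $A$ is Noetherian and $x=x_1$ is a normal non-zero-divisor.

Let $\nu,\nu'$ be the substitutions fixing $z$ and given by
$$\nu(x_l)=\bar q_lx_l,\quad\nu(y_l)=\bar q_l^{-1}y_l,\qquad\nu'(x_l)=q_lx_l,\quad\nu'(y_l)=q_l^{-1}y_l.$$
They act by scalars on weight spaces. The first two relations in (1) and their adjoints say that $x_ja=\nu(a)x_j$ and $y_ja=\nu'(a)y_j$ for generators $a$ of index greater than $j$. Comparing presentations gives
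$$A/xA=A'[y_1;\nu'].\tag{6}$$

**Lemma 4.** $A[x^{-1}]=\Lambda_1[x^{\pm1};\nu]$, where $\Lambda_1$ is obtained from $\mathbb C[z]$ by $2n-2$ Ore extensions.

*Proof.* Put $G_j=1-z^2-\sum_{l>j}x_ly_l$. The sphere relation is $x_1y_1=G_1$. Given this, the last relation in (1) for $j\ge2$ is equivalent to
$$y_jx_j=t_jx_jy_j+(1-t_j)G_j.$$
Starting from $\Lambda_n=\mathbb C[z]$, define weight-graded rings
$$\Lambda_{j-1}=\Lambda_j[x_j;\nu][y_j;\nu'',\delta].$$
Here $\nu''=\nu'$ and $\delta=0$ on $\Lambda_j$, while $\nu''(x_j)=t_jx_j$ and $\delta(x_j)=(1-t_j)G_j$.

The map $\delta$ is well defined provided $G_ja=\nu\nu'(a)G_j$ for $a\in\Lambda_j$. This condition holds for $j=n$, and it passes to $G_{j-1}=G_j-x_jy_j$. For $a\in\Lambda_j$ that is immediate. For the new generators, the displayed relation gives $G_{j-1}x_j=t_jx_jG_{j-1}$ and $y_jG_{j-1}=t_jG_{j-1}y_j$.

In $\Lambda_1[x^{\pm1};\nu]$, the element $y_1=x^{-1}G_1$ commutes with $x$ and satisfies $y_1a=\nu'(a)y_1$ for $a\in\Lambda_1$. So all the relations of $A$ hold, and the evident maps are mutually inverse. ∎

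Thus $A[x^{-1}]$ is a domain of global dimension at most $2n$, and $[1]$ generates its $K_0$. Its subring $A$ is a domain.

**Global dimension.** By (6) and induction, $A/xA$ has global dimension $2n-1$. Change of rings gives $\operatorname{gl.dim}A\ge2n$. By extensions and direct limits, it also shows that every $x$-power torsion module has flat dimension at most $2n$.

For any module $X$, the map $X\to X[x^{-1}]$ has torsion kernel and cokernel. Its target has flat dimension at most $2n$ over $A$. Hence so does $X$. Since $A$ is Noetherian, $\operatorname{gl.dim}A=2n$.

**Generators of $K_0$.** All three rings are Noetherian of finite global dimension, so their $K_0$ groups are the Grothendieck groups of finitely generated modules. Localization and dévissage give an exact sequence
$$K_0(A/xA)\longrightarrow K_0(A)\longrightarrow K_0(A[x^{-1}])\longrightarrow0.$$
By (6) and induction, $[1]$ and $[e']$ generate the first group. The class $[1]$ maps to $[A]-[xA]=0$.

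To find the image of $[e']$, put $\ell=2^{n-1}$ and split off the first tensor slot:
$$e=\begin{pmatrix}e'&xL\\ *&*\end{pmatrix},\qquad L=\tfrac12L_2\otimes\dots\otimes L_n\in GL_\ell(\mathbb C).$$
Here the upper left block is the formula for $e'$, read in $A$. We claim that the sequence
$$0\to A^\ell\xrightarrow{\ \xi\mapsto e(0,\xi)\ }eA^{2\ell}\xrightarrow{\ (\eta_1,\eta_2)\mapsto\eta_1\bmod x\ }e'(A/xA)^\ell\to0$$
is exact.

The first component of $e(0,\xi)$ is $xL\xi$. So the first map is injective and the composite is zero. The second map is onto by the block form of $e$. If $\eta$ lies in its kernel, write $\eta_1=xL\xi$. Then $\eta-e(0,\xi)=(0,\xi')$ is fixed by $e$, which forces $xL\xi'=0$ and $\xi'=0$. This proves the claim.

Therefore $[e']$ maps to $[e]-\ell[1]$, and $[1],[e]$ generate $K_0(A)$.

**Independence and the charge formula.** The character $z\mapsto1$, $x_j,y_j\mapsto0$ defines a rank homomorphism on $K_0(A)$. The number $\varphi(\mathrm{ch}_s(p))$ equals $(\varphi\#\mathrm{tr})(p,\dots,p)$. This is Connes' pairing, so it is also a homomorphism on $K_0(A)$ [C, III.3]. By Proposition 3, these two homomorphisms send
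$$[1]\mapsto(1,0),\qquad[e]\mapsto(2^{n-1},1).$$
This proves Theorem A(1) and the formula $\varphi(\mathrm{ch}_s(p))=k(p)$. If $\mathrm{ch}_s(p)$ is a boundary, then $k(p)=0$, so $p$ is stably free.

For $m\ge s$, both homomorphisms factor through $HC_{2m}(A)$ by the periodicity operator $S$. So the Chern character is injective, even after tensoring with $\mathbb C$. For $m<s$, Lemma 2 shows that the character of $e$ is represented by $(2^{n-1},0,\dots,0)$ in the normalized $(b,B)$-complex. This proves Theorem A(3).

## 5. Vanishing of Hochschild homology

We first treat $M$, and then pass to $A$ by étale base change.

Grade $M$ by word length, which we call the *degree*. Filter it by giving $x_j$ and $y_j$ filtration $j$. By Lemma 1, the associated graded algebra $P$ is the quantum affine space obtained by replacing the last relation in (1) with $y_jx_j=x_jy_j$.

In each degree the normalized Hochschild complex is finite dimensional. So there is a convergent spectral sequence $HH_*(P)\Rightarrow HH_*(M)$ preserving degree and weight.

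The Hochschild homology of a quantum affine space is known [W, GG]. Call a monomial *admissible* if it commutes with every generator occurring in it. In the multidegree of an inadmissible monomial, $HH_*(P)$ vanishes. In the multidegree of an admissible monomial involving $a$ distinct generators, $HH_m(P)$ has dimension $\binom am$.

**Lemma 5.** An admissible monomial involves at most $s$ distinct indices. Hence $HH_m(M)=0$ for $m>2s$.

*Proof.* This is clear if all its indices lie in $J$. Otherwise let $j$ be its largest index outside $J$, and let $u\in\{x_j,y_j\}$ occur in it. Commuting $u$ past the monomial gives a scalar of modulus $|q_j|^{\pm a}$, where $a$ is the number of letters of index less than $j$. Admissibility forces $a=0$. So all its indices lie in $\{j\}\cup(J\setminus\{1\})$. ∎

The next lemma is a noncommutative form of the étale descent of Weibel and Geller [WG].

**Lemma 6.** Let $R\to R'$ be an étale map of commutative $\mathbb C$-algebras. Let $\Lambda$ be an $R$-algebra and put $\Lambda'=\Lambda\otimes_RR'$. Then the natural map $HH_*(\Lambda)\otimes_RR'\to HH_*(\Lambda')$ is bijective. Both homologies are taken over $\mathbb C$.

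*Proof.* Flatness gives
$$HH_*(\Lambda)\otimes_RR'=H_*(\Lambda,\Lambda')=H_*(\Lambda',\Lambda'\otimes_\Lambda\Lambda').$$
Since $R'$ is étale, an idempotent $\epsilon\in R'\otimes_RR'$ splits off the multiplication map. Therefore
$$\Lambda'\otimes_\Lambda\Lambda'=\Lambda\otimes_R(R'\otimes_RR')=\Lambda'\oplus X,\qquad\epsilon X=0.$$
A lift of $\epsilon$ to $R'\otimes_{\mathbb C}R'$ is central in the enveloping algebra of $\Lambda'$. It acts as $1$ on $\Lambda'$ and as $0$ on $X$. Hence $H_*(\Lambda',X)=\mathrm{Tor}_*^{(\Lambda')^e}(\Lambda',X)=0$. ∎

Consider three smooth affine curves:
$$R_0=\mathbb C[\lambda^{\pm1}],\qquad R_1=\mathbb C[z^{\pm1}],\qquad R_2=\mathbb C[z,\lambda^{\pm1}]/(\lambda^2+z^2-1).$$
The rings $R_0$ and $R_1$ are étale over $\mathbb C[D]$, by $D\mapsto\lambda^2$ and $D\mapsto1-z^2$ respectively. The rings $R_1$ and $R_2$ are étale over $\mathbb C[z]$. They cover the sets $z\ne0$ and $z\ne\pm1$, so $R_1\times R_2$ is faithfully flat over $\mathbb C[z]$.

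There are weight-preserving isomorphisms
$$M\otimes_{\mathbb C[D]}R_0\cong E\otimes R_0,\qquad A\otimes_{\mathbb C[z]}R_1\cong M\otimes_{\mathbb C[D]}R_1,\qquad A\otimes_{\mathbb C[z]}R_2\cong E\otimes R_2.\tag{7}$$
The middle one comes from the definition of $A$. The other two send $x_j,y_j$ to $\lambda x_j,\lambda y_j$.

For a smooth affine curve $R$, the Künneth and Hochschild–Kostant–Rosenberg (HKR) theorems give
$$HH_m(E\otimes R)=\big(HH_m(E)\otimes R\big)\oplus\big(HH_{m-1}(E)\otimes\Omega^1_R\big).\tag{8}$$

Lemmas 5 and 6, the first isomorphism in (7), and (8) show that $HH_m(E)=0$ for $m\ge2s$. The other two isomorphisms then show that $HH_m(A)\otimes_{\mathbb C[z]}R_i=0$ for $m>2s$ and $i=1,2$. Faithful flatness gives $HH_m(A)=0$ for $m>2s$. This completes the proof of Theorem A. ∎

The authors of [DLM] suspected that their sphere fails some of Connes' axioms. We can confirm this for the orientation axiom over the polynomial algebra.

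**Corollary 7.** Let $(A,\mathcal H,\mathcal D)$ be a regular $m^+$-summable spectral triple with $\mathrm{Tr}_\omega|\mathcal D|^{-m}>0$ and $m>2s$. Let $\chi$ be its grading, with $\chi=1$ in the odd case. Then no Hochschild cycle $\sum a_0\otimes\dots\otimes a_m$ over $A$ satisfies $\sum a_0[\mathcal D,a_1]\cdots[\mathcal D,a_m]=\chi$.

*Proof.* The functional $X\mapsto\mathrm{Tr}_\omega(X|\mathcal D|^{-m})$ vanishes on commutators of elements of $A$ with bounded operators [GVF, Theorem 10.20]. So
$$\mathrm{Tr}_\omega\big(\chi a_0[\mathcal D,a_1]\cdots[\mathcal D,a_m]|\mathcal D|^{-m}\big)$$
is a Hochschild cocycle. It would be positive on such a cycle, but $HH_m(A)=0$. ∎

## 6. Proof of Theorem B

Now $s=1$. Write $\zeta=\zeta_1=\rho e^{i\theta}$. The admissible monomials are exactly the $x_j^ay_j^b$. So $HH_*(M)$ vanishes in non-axial weights.

In Steps 1 and 2 we show that, for axial $\mu$, the $\mathbb C[D]$-module $HH_m(M)_\mu$ is free of rank $\binom2m$.

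**Step 1: nonzero weights of $M$.** Let $0\ne\mu\in\mathbb Z\varepsilon_j$. Consider the filtered maps
$$M\longrightarrow M/(x_i,y_i:i<j)\longleftarrow\mathbb C[x_j,y_j].$$
In multidegrees involving only the index $j$, the three associated graded Hochschild complexes coincide. No other multidegree contributes to homology in weight $\mu$. So both maps induce isomorphisms on $HH_*(\,\cdot\,)_\mu$. The first is $\mathbb C[D]$-linear, and the middle algebra is of the same type as $M$. We may therefore assume $j=1$.

By HKR, $HH_m(M)_\mu\cong\Omega^m(\mathbb C[x_1,y_1])_\mu$. On forms of bidegree $(a,b)$, the map $T$ is the substitution $x_1\mapsto\zeta$, $y_1\mapsto\bar\zeta$, multiplied by the nonzero constant
$$m!\prod_{l\ge2}(1-\bar q_l^{\,a}q_l^{\,b})^{-1}.$$
So $T$ identifies $HH_m(M)_\mu$ with $\Omega^m(\mathbb C[\zeta,\bar\zeta])_\mu$, and $D$ acts as $\zeta\bar\zeta$. This module is free of rank $\binom2m$.

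**Step 2: weight zero of $M$.** Only even degrees occur. Fix a degree $2r>0$, and let $h_m$ be the dimension of $HH_m(M)_0$ in that degree.

The weight-zero part of $M$ is spanned by monomials in the commuting elements $D_1,\dots,D_n$. Let $j\ge2$ and $a\ge1$, and let $g$ be a monomial in $D_j,\dots,D_n$. Equation (2) gives
$$[x_j,\;y_jD_{j-1}^{a-1}g]=(1-t_j^{a-1})D_{j-1}^{a-1}D_jg-(1-t_j^a)D_{j-1}^ag.$$
By induction on $a$, every monomial other than a power of $D$ is a sum of commutators. The character with $x_n=y_n=1$ and all other generators zero sends $D^r$ to $1$. Hence $h_0=1$.

In positive degree, Goodwillie's theorem [L, §4.1] gives exact sequences
$$0\to HC_{m-1}\xrightarrow{B}HH_m\to HC_m\to0.$$
Since $HH_m=0$ for $m>2$, we get $HC_m=0$ for $m\ge2$, $HC_1\cong HH_2$, and $h_1=h_0+h_2$.

Thus $h_0-h_2$ is the Euler characteristic of Connes' cyclic complex of the augmentation ideal, in this degree and weight. That complex is finite dimensional, and its terms depend only on the underlying graded vector space. So $h_0-h_2$ is the same for $M$ and $P$. For $P$ the three Hochschild dimensions are $(n,2n,n)$. It follows that $(h_0,h_1,h_2)=(1,2,1)$.

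Differential forms in the commuting elements $x_1,y_1,D$ define Hochschild classes, on which $B$ acts as $d$. Put $\eta=x_1dy_1-y_1dx_1$. The class $D^{r-1}dD=B(D^r)/r$ is nonzero and is killed by $B$. Both $TB(D^{r-1}\eta)$ and $T(D^{r-1}dx_1dy_1)$ are nonzero multiples of $|\zeta|^{2r-2}d\zeta\,d\bar\zeta$. Consequently $HH_*(M)_0$ has the $\mathbb C[D]$-basis
$$1;\qquad dD,\ \eta;\qquad dx_1dy_1.\tag{9}$$

**Step 3: descent to $A$.** By Lemma 6, (7) and (8), the spaces $HH_m(E)_\mu$ have dimensions $1,1,0,\dots$ for axial $\mu$, and vanish otherwise. So for axial $\mu$, the module $HH_m(A)_\mu$ becomes free of rank $\binom2m$ over both $R_1$ and $R_2$.

By faithfully flat descent it is finitely generated projective of that rank. It is therefore free over $\mathbb C[z]$. For non-axial $\mu$ the same argument gives zero.

**Step 4: bases in weight zero.** Setting $x_i=y_i=0$ for $i<n$ gives a $\mathbb C[z]$-linear map $HH_0(A)_0\to\mathbb C[z]$ sending $1$ to $1$. So $1$ is a basis of $HH_0(A)_0$.

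The classes $dz,\eta$ are a basis of $HH_1(A)_0$. It suffices to check this over $R_1$ and $R_2$. Over $R_1$ it follows from (9) and $dD=-2z\,dz$. Over $R_0$ and $R_2$, the class $\eta$ becomes $\lambda^2\eta_E$, where $\eta_E$ is the same form over $E$. Applying (9) over $R_0$ shows that $\eta_E\ne0$. Since $dz$ generates $\Omega^1_{R_2}$, equation (8) gives the assertion over $R_2$.

Next, $T$ maps weight-zero 2-chains into $\mathbb C[z]\,dz\,d\theta$. Indeed, on a tensor of words its value has the form
$$z^a\rho^{2b}\Big(c_1\frac{dz}z+c_2\frac{d\rho}\rho\Big)d\theta,$$
where $c_1=0$ if $a=0$ and $c_2=0$ if $b=0$. Now use $\rho^2=1-z^2$ and $d\rho/\rho=-z\,dz/\rho^2$.

By Proposition 3, $T(\mathrm{ch}_1(e))$ is a nonzero constant times $dz\,d\theta$. So
$$T:HH_2(A)_0\to\mathbb C[z]\,dz\,d\theta$$
is a surjection of free $\mathbb C[z]$-modules of rank one. It is therefore bijective, and $[\mathrm{ch}_1(e)]$ is a basis.

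**Step 5: cyclic homology.** By Theorem A(2), $S:HC_{m+2}(A)\to HC_m(A)$ is bijective for $m\ge2$. Derivations act as zero on the image of $S$ [L, §4.1]. Applying this to the weight derivations shows that $HC_m(A)$ is concentrated in weight zero for $m\ge2$.

For $f\in\mathbb C[z]$ we have
$$Bf=f'dz,\qquad B(f\,dz)=0,\qquad TB(f\eta)=c\,\big((1-z^2)f\big)'\,dz\,d\theta,$$
with a constant $c\ne0$. The operator $f\mapsto((1-z^2)f)'$ raises degree by exactly one. So it is injective with one-dimensional cokernel.

The complex $(HH_*(A)_0,B)$ therefore has homology $\mathbb C,0,\mathbb C$. The spectral sequence of the $(b,B)$-bicomplex gives $HC_3(A)=0$ and $HC_4(A)=\mathbb C^2$. Periodicity and the injectivity proved in Section 4 give the remaining assertions. ∎

## 7. Proof of Theorem C

Again $s=1$. Write $\mathcal U_r(\overline E)$ for the unitary group of $\mathrm{Mat}_r(\overline E)$, and $\mathcal K$ for the compact operators.

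**Lemma 8.** $K_1(\overline E)\cong\mathbb Z$, and $\pi_0\,\mathcal U_r(\overline E)\to K_1(\overline E)$ is bijective for every $r\ge1$.

*Proof.* Write $\overline E_n$ for $\overline E$. The assertion holds for $\overline E_1=C(S^1)$. Let $n\ge2$, $t=t_n$ and $h=D_{n-1}$. Then
$$0\le h\le1,\qquad x_nx_n^*=1-h,\qquad x_n^*x_n=1-th.$$
The two products have the same nonzero spectrum, so $\mathrm{sp}(h)\setminus\{1\}=t\,\mathrm{sp}(h)$. Hence $\mathrm{sp}(h)\subset\{0,1,t,t^2,\dots\}$. Let $p_a\in\overline E_n$ be the spectral projection of $h$ at $t^a$.

The isometry $v=x_n(1-th)^{-1/2}$ satisfies $vv^*=1-p_0$ and $hv=tvh$. So $p_a=v^ap_0v^{*a}$. For $i<n$, the element $x_i$ commutes with $h$, and we have $x_ix_i^*\le h$ and $x_iv=\bar q_nvx_i$. This gives the norm-convergent expansion
$$x_i=\sum_{a\ge0}\bar q_n^{\,a}\,v^a(x_ip_0)v^{*a}.$$

The elements $x_ip_0$ satisfy the relations of $\overline E_{n-1}$, with unit $p_0$. They generate a faithful copy of it, as one sees by applying the homomorphism $x_i\mapsto x_i\otimes Q_n$, $x_n\mapsto1\otimes W_n$.

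So the closed span of the spaces $v^a\overline E_{n-1}v^{*b}$ is an ideal $I\cong\overline E_{n-1}\otimes\mathcal K$, and it contains every $x_i$ with $i<n$. The quotient is generated by the unitary image of $v$. The characters $x_n\mapsto\lambda\in S^1$, $x_i\mapsto0$ show that this unitary has full spectrum. We obtain
$$0\to I\to\overline E_n\to C(S^1)\to0.$$

The index map sends a generator to $\pm[1]\in K_0(\overline E_{n-1})$. It is injective because $\overline E_{n-1}$ has a character. The exponential map vanishes because $K_0(C(S^1))=\mathbb Z[1]$. Hence, by induction, $K_1(\overline E_n)\cong K_1(I)\cong\mathbb Z$.

Injectivity of the index map also shows that the image of any $u\in\mathcal U_r(\overline E_n)$ in $\mathcal U_r(C(S^1))$ is null-homotopic. Lifting this homotopy deforms $u$ into $1+\mathrm{Mat}_r(I)$. Since $I$ is stable, the path components of the unitaries in $1+\mathrm{Mat}_r(I)$ are classified by $K_1(I)$. The lemma follows. ∎

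Decompose $F_0=F-z\Gamma$ according to the eigenvalues $+1,-1$ of $\Gamma$:
$$F_0=\begin{pmatrix}0&V\\V^*&0\end{pmatrix}.$$
Over $E$, the matrix $V$ is unitary.

**Lemma 9.** $[V]$ generates $K_1(\overline E)$.

*Proof.* Restricting $\pi$ to $|\zeta|=1$ gives a norm-continuous family of representations $\pi_\zeta$ of $\overline E$. They agree modulo compact operators. For a unitary matrix $u$, the loop $\pi_\zeta(u)\pi_1(u)^*$ consists of unitaries in $1+\mathcal K$. Its winding number defines a homomorphism $K_1(\overline E)\to\mathbb Z$.

For $u=V$, the loop is smooth and differs from $1$ by trace-class operators. Omitting $\pi$ from the notation, its winding number is $\frac1{2\pi i}\oint\mathrm{Tr}(V^*dV)$. By (5) and the sign rule following it,
$$-2\,\mathrm{Tr}(V^*dV)=\mathrm{Tr}(\Gamma F_0\,dF_0)=\zeta\,d\bar\zeta-\bar\zeta\,d\zeta=-2i\,d\theta.$$
So the winding number is $1$. Since $K_1(\overline E)\cong\mathbb Z$, the class $[V]$ is a generator. ∎

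The substitution $x_j\mapsto\sqrt{1-z^2}\,x_j$ gives an isomorphism
$$\overline A\cong\{f\in C([-1,1],\overline E):f(\pm1)\in\mathbb C\}.$$
It is injective because $z$ is scalar in each irreducible representation, which therefore factors through a fibre. It is surjective by a partition of unity argument.

Every finitely generated projective $\overline A$-module is the range of a projection $p$. Let $r$ be the rank of the scalar matrix $p(-1)$. Applying a character of $\overline E$ shows that $p(1)$ also has rank $r$.

A path of projections is implemented by a path of unitaries. So $p(z)=w(z)w(z)^*$ for a continuous path of matrices with $w^*w=1_r$ and $w(-1)$ scalar. In particular, $r=0$ forces $p=0$.

For $r\ge1$, choose a scalar isometry $w_+$ with range projection $p(1)$, and put
$$u=w(1)^*w_+\in\mathcal U_r(\overline E).$$
Other choices change $u$ only by a homotopy, since the scalar unitary group is connected. An equivalence of projections transports $w$ and $w_+$ and leaves $u$ unchanged.

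Conversely, multiplication by $w^*$ identifies the module of $p$ with
$$\{g\in C([-1,1],\overline E^{\,r}):g(-1)\in\mathbb C^r,\ g(1)\in u\,\mathbb C^r\}.$$
If $u$ and $u'$ are homotopic, multiplication by a path from $1$ to $u'u^*$ identifies the corresponding modules. Every $u$ occurs: take for $w$ the first $r$ columns of a unitary path from $1$ to $\mathrm{diag}(u^*,u)$.

By Lemmas 8 and 9, the nonzero modules are therefore classified by $r\ge1$ and the integer $k$ defined by $[u]=k[V^*]$. Both invariants are additive. For $e$ we may take
$$w(z)=\frac1{\sqrt2}\begin{pmatrix}\sqrt{1+z}\;V\\ \sqrt{1-z}\end{pmatrix},$$
which gives $u=V^*$. So $e$ has invariants $(2^{n-1},1)$, and $1$ has invariants $(1,0)$. By Theorem A(1), the invariants agree with $(r(p),k(p))$ on all polynomial idempotents.

Finally, $(2^{n-1},1)=(2^{n-1}-1,0)+(1,1)$ gives the stated splitting of the instanton. ∎

## References

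- [AB] P. Aschieri, F. Bonechi, *On the noncommutative geometry of twisted spheres*, arXiv:math/0108136.
- [BG] T. Brzeziński, C. Gonera, *Non-commutative 4-spheres based on all Podleś 2-spheres and beyond*, arXiv:math/0101129.
- [C] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.
- [CDV] A. Connes, M. Dubois-Violette, *Noncommutative finite-dimensional manifolds I*, Comm. Math. Phys. 230 (2002).
- [CL] A. Connes, G. Landi, *Noncommutative manifolds, the instanton algebra and isospectral deformations*, arXiv:math/0011194.
- [DHHMW] L. Dąbrowski, T. Hadfield, P. M. Hajac, R. Matthes, E. Wagner, *Index pairings for pullbacks of C\*-algebras*, arXiv:math/0702001.
- [DL] L. Dąbrowski, G. Landi, *Instanton algebras and quantum 4-spheres*, arXiv:math/0101177.
- [DLM] L. Dąbrowski, G. Landi, T. Masuda, *Instantons on the quantum 4-spheres $S^4_q$*, arXiv:math/0012103.
- [FT] P. Feng, B. Tsygan, *Hochschild and cyclic homology of quantum groups*, Comm. Math. Phys. 140 (1991).
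- [GG] J. A. Guccione, J. J. Guccione, *Hochschild and cyclic homology of Ore extensions and some examples of quantum algebras*, K-Theory 12 (1997).
- [GVF] J. M. Gracia-Bondía, J. C. Várilly, H. Figueroa, *Elements of Noncommutative Geometry*, Birkhäuser, 2001.
- [HL] E. Hawkins, G. Landi, *Fredholm modules for quantum Euclidean spheres*, arXiv:math/0210139.
- [HS] J. H. Hong, W. Szymański, *Quantum spheres and projective spaces as graph algebras*, Comm. Math. Phys. 232 (2002).
- [L] J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, 1998.
- [MNW] T. Masuda, Y. Nakagami, J. Watanabe, *Noncommutative differential geometry on the quantum SU(2), I*, K-Theory 4 (1990).
- [MR] J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, AMS, 2001.
- [P] M. A. Peterka, *Finitely-generated projective modules over the θ-deformed 4-sphere*, arXiv:1203.6441.
- [Sh] A. J.-L. Sheu, *Projections over quantum homogeneous odd-dimensional spheres*, arXiv:1903.02989.
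- [W] M. Wambst, *Complexes de Koszul quantiques*, Ann. Inst. Fourier 43 (1993).
- [WG] C. Weibel, S. Geller, *Étale descent for Hochschild and cyclic homology*, Comment. Math. Helv. 66 (1991).
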